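# Degrees of the closures of some Hodge theoretic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui proved that the locus where several admissible mixed period maps agree has analytic closure. Over a projective base, we determine how fast the degree of this closure grows with the height $h$ of the period maps. It is $O(h^{\kappa+\varepsilon})$, with a constant independent of the maps, where the integer $\kappa$ measures their semi-abelian part. The exponent $\kappa$ is optimal for every tuple of period maps. For normal functions of weight $-2$, we also prove a Bézout inequality whose constant depends only on the rank.

## §0. Introduction

Let $\Lambda$ be a Hodge type, that is, a lattice $H_0$ with a rational weight filtration $W$, polarizing forms on the $\operatorname{gr}_k=\operatorname{gr}^W_k$, and Hodge numbers. Let $D$ be the corresponding classifying space of mixed Hodge structures. Write $G_{\mathbf Z}$ for the group of automorphisms of $H_0$ preserving $W$ and the forms, and $G_{\mathbf Z,u}$ for its subgroup acting trivially on $\operatorname{gr}H_0$.

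Let $S$ be an irreducible closed subvariety of a projective space, and let $S^*$ be a non-singular dense Zariski open subset. Let $\Gamma\subset G_{\mathbf Z}$ be neat. Let $f=(f_1,\dots,f_n)$ consist of the period maps $S^*\to\Gamma\backslash D$ of admissible variations $H^{(1)},\dots,H^{(n)}$, and put
$$Z^*(f)=\{s\in S^*\mid f_1(s)=\dots=f_n(s)\}.$$
By the main theorem of [KNU11], the closure $Z(f)$ of $Z^*(f)$ in $S$ is analytic, hence algebraic. We study $\deg Z(f)$, the sum of the degrees of its irreducible components. Three definitions are needed.

*The height.* Fix $b\in S^*$ and a finite symmetric set of generators $\gamma$ of $\pi_1(S^*,b)$. For a variation $H$ of type $\Lambda$, take a basis of $H_{\mathbf Z,b}$ adapted to $W$ whose image in each $\operatorname{gr}_k$ is Minkowski reduced for the Hodge metric. The *depth $m$ part* $g_m$ of a matrix $g$ is the part which lowers weights by $m$. Put
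$$h(H)=\min_{\text{such bases}}\ \max_{\gamma,\ m\ge1}\ \{1,\ |\gamma_m|^{2/m}\},\qquad h(f)=\max_j h(H^{(j)}),$$
where $|\cdot|$ is the largest absolute value of an entry.

*The exponent.* Let $V=\bigoplus_{j\ge2}W_0\operatorname{Hom}(H^{(1)},H^{(j)})$. Let $Z_0^*\subset S^*$ be the algebraic set on which the graded period maps agree. Since $\Gamma$ is neat, there are unique isomorphisms $\operatorname{gr}H^{(1)}\simeq\operatorname{gr}H^{(j)}$ over $Z_0^*$ compatible with the level structures. They form a flat section $\bar\phi$ of $\operatorname{gr}_0V$.

A *triple* $(T,x,v)$ consists of a non-singular connected locally closed subvariety $T\subset Z_0^*$, a point $x\in T$, and a lift $v\in V_{\mathbf R,x}\cap F^0$ of $\bar\phi$. Let $\mathfrak m$ be the Lie algebra of the algebraic monodromy group of $V|_T$, and put
$$e(T,x,v)=\dim_{\mathbf C}\ \mathfrak m_{\mathbf C}v/(F^0\cap\mathfrak m_{\mathbf C}v).$$
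Let $Z(v)$ be the locus where the flat continuation of $v$ lies in $F^0$. Near $x$, it is defined in $T$ by $e(T,x,v)$ equations (3.1). The triple is *typical* if $Z(v)\cap T$ has exactly this codimension in $T$ at $x$. Let $\kappa(f)$ be the largest $e(T,x,v)$ over typical triples with $v$ rational, or $0$ if there is none.

*The dilations.* Suppose $\Gamma\supset G_{\mathbf Z,u}$. Split $W$ on $H_0$, and for $N\ge1$ let $\delta_N$ act on weight $k$ by $N^{-k}$. Conjugation by $\delta_N$ multiplies depth $m$ parts by $N^m$, so it maps $\Gamma$ into itself. Hence $\delta_N$ induces a map $[N]:\Gamma\backslash D\to\Gamma\backslash D$.

**Theorem 0.1.** (i) *For $\varepsilon>0$ there is a constant $C$, depending only on $S$, $S^*$, the chosen generators, $\Lambda$, $n$ and $\varepsilon$, such that for every $\Gamma$ and every $f$,*
$$\deg Z(f)\le C\,\min\{h(f)^{\kappa(f)+\varepsilon},\ h(f)^{\dim S}\}.$$

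(ii) *Suppose $\Gamma\supset G_{\mathbf Z,u}$. For every $f$ we have $\kappa([N]f)=\kappa(f)$ and $h([N]f)\le N^2h(f)$. Moreover, there are $c>0$ and $N_0\ge1$ such that*
$$1+\deg Z([N]f)\ge c\,N^{2\kappa(f)}\qquad\text{whenever }N_0\mid N.$$

For a typical triple with $v$ rational, $\mathfrak m v$ is the first homology of a semi-abelian variety of dimension $e(T,x,v)$ (3.2). So only semi-abelian varieties cause polynomial growth. In particular, $\kappa(f)=0$ unless, on some curve in $Z_0^*$, the variation $\operatorname{gr}_{-1}V\oplus\operatorname{gr}_{-2}V$ has a non-zero rational subvariation contained in $F^{-1}$.

For normal functions, 0.1 takes the following form.

**Theorem 0.2.** *Let $H$ be a polarized integral variation of weight $-1$ on $S^*$, and let $\nu:S^*\to J(H)$ be an admissible normal function. Let $\kappa(\nu)$ be the largest $e$, or $0$ if there is none, for which there is a quasi-finite morphism $T\to S^*$, with $T$ non-singular of dimension $e$, such that:*

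- *a positive multiple of $\nu|_T$ lies in $J(H')$, where $H'\subset H|_T$ is a subvariation of rank $2e$ and type $(-1,0),(0,-1)$;*
- *the flat real coordinates of $\nu|_T$ have rank $2e$ somewhere.*

*Then, for a fixed norm on $H^1(S^*,H_{\mathbf R})$, the zero locus satisfies*
$$\deg\overline{Z(\nu)}\le C_{H,\varepsilon}\,(1+\|[\nu]\|)^{2\kappa(\nu)+\varepsilon},\qquad 
\limsup_{N\to\infty}\frac{\log(1+\deg\overline{Z(N\nu)})}{\log N}=2\kappa(\nu).$$

These constants depend on the base. In weight $-2$, a different method removes this dependence. Suppose $S$ is non-singular and $S-S^*=\bigcup Y_i$ is a divisor with simple normal crossings. Let $H$ be a variation of weight $-2$ and rank $r$, with integral polarization and unipotent local monodromy. Let $L=\bigotimes_p\det F^p$ be its extended Griffiths bundle.

Let $\nu$ be the normal function of an admissible extension $E$ of $\mathbf Z(0)$ by $H$. Let $N_i$ be the monodromy logarithm along $Y_i$. In the weight $0$ quotient of the relative weight filtration of $E$, there is a unique lift $e_i$ of $1$ with $N_i^2e_i=0$. Put $R_i=|\langle N_ie_i,N_ie_i\rangle|^{1/2}$ and $R=\sum R_iY_i$.

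**Theorem 0.3.** *There is a constant $c_r$, depending only on $r$, with the following property. If $\mu\ge0$ and $\mu\,\mathcal O(1)-L-R$ is nef, then the components of $\overline{Z(\nu)}$ of codimension $k\geq1$ have total degree at most $(c_r\mu)^k\deg S$.*

**Remark 1.** The algebraicity of such loci was established in [CDK95], [BP13], [Scn12], [BPS10], [KNU11] and [BBKT], without degree bounds. The closest quantitative work is that of Urbanik [U], who bounds the degrees of Hodge loci of one fixed pure variation by counting lattice points. Grimm and Monnee [GM] conjecture sub-polynomial growth in a related pure problem.

Combining point counting with functional transcendence is the method of [PZ08] and [MZ10]. For the rank of a normal function, see [GZ]. The notion of typicality comes from [Kl] and [BKU], and the persistence of typical intersections is exploited in [KU] and [Kh]. The exponents $2/m$ follow Kato's heights [Ka18]. The variation $\mathcal A$ in 4.1 is modelled on Hain's relative completion [H98].

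**Remark 2.** We do not remove $\varepsilon$ when $\kappa(f)<\dim S$. Doing so would show that a non-torsion normal function on a curve with $\kappa=0$ has finitely many torsion points, which is a case of the Zilber–Pink conjecture of [Kl]. Nor do we prove an analogue of 0.3 in weight $-1$. A global hypothesis on $S$ is necessary: maps from a disc to an elliptic curve have trivial monodromy and arbitrarily many zeros.

Known results are collected in §1. Three auxiliary theorems are stated in §2–§3 and proved in §4. Theorems 0.1 and 0.2 are proved in §5, and Theorem 0.3 in §6.

## §1. Results used

We use freely the strictness of morphisms of mixed Hodge structures, and the fact that $F^0$ contains no non-zero real vector when all weights are negative. "Definable" refers to the o-minimal structure $\mathbf R_{\rm an,exp}$.

**1.1.** Let $H$ be an admissible integral variation on a non-singular connected variety $T$. Let $M$ be the identity component of the Zariski closure of its monodromy.

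(a) The global flat sections form a constant subvariation ([Scm73], [SZ85]).

(b) The Mumford–Tate group of every fibre normalizes $M$ ([A92]). Thus $\operatorname{Lie}M$ is a subvariation of $W_0\operatorname{End}H$. In a flat frame, the Hodge filtrations lie in a single $M(\mathbf C)$-orbit $\check D_T$ (see [C] §1.2).

(c) The rational local systems underlying polarizable pure integral variations of given rank on $T$ are semisimple and form finitely many isomorphism classes ([D87]). By the Jordan–Zassenhaus theorem, the integral local systems also form finitely many classes.

**1.2.** For a reductive $\mathbf Q$-group $G$ and a maximal compact subgroup $K$, call a subset of $G(\mathbf R)/K$ *of Siegel type* if finitely many rational translates of a Siegel set cover it. Minkowski reduced forms give an example for $\mathrm{GL}_r$.

(a) An arithmetic group has a fundamental set of Siegel type. If $\mathfrak S$ is of Siegel type, only finitely many of its elements $\gamma$ satisfy $\gamma\mathfrak S\cap\mathfrak S\ne\emptyset$ ([B69]).

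(b) Let $G'\subset G$ be a reductive $\mathbf Q$-subgroup stable under the Cartan involution of $K$. A subset of $G'(\mathbf R)/(K\cap G'(\mathbf R))$ is of Siegel type for $G'$ if and only if it is so for $G$ ([O18] Theorem 1.2 with its correction, and [BGST] Proposition 3.4).

**1.3.** A real mixed Hodge structure $H$ has a canonical splitting $\operatorname{spl}:\operatorname{gr}H_{\mathbf R}\simeq H_{\mathbf R}$, compatible with morphisms and tensor products ([KNU08]).

A non-singular variety is covered by the images of finitely many *strips*
$$\Sigma=\{z\in\mathbf C^d\mid |\operatorname{Re}z_i|<1,\ \operatorname{Im}z_i>1\},$$
mapped by $(e^{2\pi iz_i})_i$ to charts of a normal crossing compactification. Consider one admissible variation with unipotent local monodromy, in a flat frame over $\Sigma$. Its Hodge filtration is definable ([BBKT] Proposition 5.2). Its graded Hodge metrics form a set of Siegel type ([BKT20] Theorem 1.5). Its canonical splitting is bounded ([BP13] Corollary 2.34).

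**1.4.** Let $X\subset\mathbf R^p$ range over a definable family, and let $t\ge1$. The following bounds are uniform in $X$.

(a) The number of isolated points of $X$ is bounded, and $X$ has $O(t^{\dim X})$ integral points of size at most $t$. Both follow from cell decomposition.

(b) Call a connected definable real analytic submanifold a *block* if its Zariski closure has the same dimension. The integral points of $X$ of size at most $t$ lie in $O_\varepsilon(t^\varepsilon)$ blocks contained in $X$.

Statement (b) is a form of the Pila–Wilkie theorem. To obtain it, decompose $X$ into analytic cells ([DM94]). On a $k$-dimensional cell which is not a block, some $k+1$ coordinates are algebraically independent. By the Main Lemma of [PW06], the points in question lie on $O(t^\varepsilon)$ hypersurfaces of bounded degree in these coordinates. Each meets the cell in a set of smaller dimension, belonging to a fixed definable family. Induction on $k$, with smaller $\varepsilon$, gives (b).

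**1.5.** The Ax–Schanuel theorem ([C], [GK24]) says the following in the situation of 1.1. Let $I$ be an irreducible analytic germ in the graph of a local period map, with Zariski closure $I^{\rm Zar}\subset T\times\check D_T$. If the projection of $I$ lies in no proper weakly special subvariety of $T$, then
$$\dim I^{\rm Zar}\ge\dim I+\dim\check D_T.$$
We need only two properties of weakly special subvarieties: they are algebraic, and they are irreducible components of inverse images under the period map.

## §2. A normal form for variations of type $\Lambda$

The facts in 1.3 concern a single variation. The next theorem makes them uniform.

**Theorem 2.1.** *There are finitely many strips $\Sigma$, with definable local biholomorphisms $\Sigma\to S^*$ whose images cover $S^*$, with the following property. Over each $\Sigma$, every admissible variation $H$ of type $\Lambda$ has a flat integral frame adapted to $W$ in which:*

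(i) *the Hodge filtration belongs to a fixed definable family of maps on $\Sigma$;*

(ii) *the graded Hodge metrics lie in a fixed set of Siegel type;*

(iii) *the depth $m$ part of $\operatorname{spl}_s$ has size at most $C\,h(H)^{m/2}$ for all $s\in\Sigma$.*

*The family, the set and the constant do not depend on $H$.*

## §3. Typical triples

**3.1.** Let $(T,x,v)$ be a triple and $e=e(T,x,v)$. Let $M$ be the connected algebraic monodromy group of $V|_T$. Put
$$\mathfrak u=W_{-1}\mathfrak m,\qquad U=\exp\mathfrak u,\qquad O=U(\mathbf R)v.$$
The map $\mathfrak m\to V_x$, $X\mapsto Xv$, is a morphism of real mixed Hodge structures. Its image lies in $W_{-1}V$, because $\bar\phi$ is invariant. By strictness, $\mathfrak mv=\mathfrak uv$, and
$$E_m:=\operatorname{gr}_{-m}(\mathfrak mv)=(\operatorname{gr}_{-m}\mathfrak m)\,\bar\phi$$
is the fibre of a rational subvariation of $\operatorname{gr}_{-m}V|_T$. Orbits of unipotent groups are closed, so $M(\mathbf C)v=U(\mathbf C)v$. Denote this orbit by $O_{\mathbf C}$.

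The intersection $O_{\mathbf C}\cap F^0_x$ has tangent space $(F^0\mathfrak m)v$ at $v$, and it contains $\exp(F^0\mathfrak m)v$. Hence it is non-singular of codimension $e$ in $O_{\mathbf C}$ at $v$. Let $\ell=(\ell_1,\dots,\ell_e)$ be local equations for it.

By 1.1 (b), we can write $F_s=g(s)F_x$ with a holomorphic germ $g:(T,x)\to(M(\mathbf C),1)$. For $v'\in O$ near $v$, we then have, near $x$,
$$Z(v')\cap T=\{s\mid \ell(g(s)^{-1}v')=0\}.\tag{1}$$
In the same way, $\{F\in\check D_T\mid v\in F^0\}$ has codimension $e$ at $F_x$.

**Theorem 3.2.** *Let $(T,x,v)$ be typical.*

(i) *There is an $e$-dimensional subvariety $T'\subset T$ such that, for every $v'\in O$ near $v$, the set $Z(v')\cap T'$ has an isolated point $x'$ near $x$. The triple $(T,x',v')$ is typical, with the same $e$.*

(ii) *The Hodge types of $\mathfrak mv$ are among $(-1,0),(0,-1),(-1,-1)$. In particular, $\sum_m m\dim E_m=2e$.*

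(iii) *In an integral frame adapted to $W$, and for $t\ge1$, at most $Ct^{2e}$ integral points of $O$ have depth $m$ parts of size at most $t^m$ for all $m\geq1$. Here $C$ depends only on the rank of $V$.*

For the next statement, fix a strip $\Sigma$ and a flat tuple $\bar\phi$ of graded isomorphisms over it, compatible with the level structures. Let $X(\bar\phi)\subset V_{\mathbf R}$ be the set of flat lifts of $\bar\phi$ which lie in $F^0$ at some point of $\Sigma$. Such a point necessarily maps to $Z_0^*$.

**Theorem 3.3.** *Every block $B\subset X(\bar\phi)$ lies in the orbit $O$ of a typical triple. If $B$ contains an integral point, this triple has $e\le\kappa(f)$.*

## §4. Proofs of the theorems in §2 and §3

**4.1.** *Proof of Theorem 2.1.* Put $\pi=\pi_1(S^*,b)$ and $r=\operatorname{rank}H_0$.

*Step 1: choice of the strips.* By 1.1 (c), the ideal $J\subset\mathbf Q[\pi]$ annihilating all possible $\operatorname{gr}H_b$ has finite codimension. So does $J^r$, since $\pi$ is finitely generated, and $J^r$ annihilates every $H_b$. Hence there is a finite direct sum $P$ of admissible variations of type $\Lambda$ whose annihilator kills every $H_b$.

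Choose a finite étale cover $S'\to S^*$ on which $P$ has connected algebraic monodromy group and unipotent local monodromy. Cover $S'$ by strips, and join each to a fixed lift of $b$ by a path. We transport frames along these paths.

*Step 2: the graded metrics.* Fix one of the finitely many integral local systems $\mathcal L$ which occur as some $\operatorname{gr}_kH$. Fix a reference polarized variation on it, with form $Q^0$, Weil operator $C^0_s$ and metric $g^0_s$. Let $A_0$ be its semisimple monodromy algebra, and $A_0'$ the commutant.

Let $(Q,C_s,g_s)$ belong to another polarized variation on $\mathcal L$. Apply 1.1 (a) to $\mathcal L^*\otimes\mathcal L^*$, with one variation on each factor. It shows that $Q(C_s\,\cdot,C_s^0\,\cdot)$ is flat, hence equal to $Q^0(u\,\cdot,\cdot)$ for some $u\in A'_{0,\mathbf R}$. Thus $g_s=g_s^0(u\,\cdot,\cdot)$.

Again by 1.1 (a), the $g^0_s$-adjoint of an element of $A'_{0,\mathbf R}$ lies in $A'_{0,\mathbf R}$ and is independent of $s$. So if we write $g^0_s=g^0_b(a_s\,\cdot,\cdot)$, then $a_s$ commutes with $A_0'$ and belongs to $A_{0,\mathbf R}$. Both algebras are stable under the $g^0_b$-adjoint, and
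$$g_s=g^0_b(a_su\,\cdot,\cdot).$$

Regard the positive elements $a_s$ and $u$ as points of the symmetric spaces of $A_0^\times$ and $A_0'^\times$. By 1.3 and 1.2 (b), the $a_s$ for $s\in\Sigma\cup\{b\}$ form a set of Siegel type. By 1.2 (a), an automorphism of $\mathcal L$ moves $u$ into a fixed set of Siegel type. Now apply 1.2 (b) to the image of $A_0^\times\times A_0'^\times\to\mathrm{GL}(\mathcal L_b)$, a homomorphism with central kernel. After this automorphism, all the $g_s$ lie in a fixed set of Siegel type.

By 1.2 (a), the bases which are Minkowski reduced for $g_b$ then belong to a fixed finite set. Consequently (ii) holds in any such basis, and the matrices of the generators on $\operatorname{gr}H$ are bounded in it. From now on we use the graded basis which realizes $h(H)$.

*Step 3: the Hodge filtration.* Let $A\subset\operatorname{End}P_b$ be the $\mathbf Q$-algebra spanned by $\pi_1(S')$. It acts on $H_b$ through a homomorphism $\rho$. By 1.1 (b), the graph of $\rho$ is a mixed Hodge substructure of $\operatorname{End}(P_b\oplus H_b)$.

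This graph is also the fibre of a local subsystem $\mathcal A$ of $\operatorname{Hom}(P_b\oplus H_b,P\oplus H)$ on $S'$. The monodromy of $\det\mathcal A$ is $\pm1$, hence trivial by connectedness. By 1.1 (a), $\det\mathcal A$ is a mixed Hodge substructure of the exterior power at every point. So each fibre of $\mathcal A$ is stable under the Mumford–Tate group, and $\mathcal A$ is a subvariation.

Projection embeds $\mathcal A$ in $\operatorname{Hom}(P_b,P)$. Therefore the admissible variation $\mathcal A$ does not depend on $H$. Evaluation is a surjective morphism $\mathcal A\otimes H_b\to H$, so
$$F^pH_s=\sum_i\rho(F^i\mathcal A_s)\,F^{p-i}H_b.$$
Together with 1.3 for $\mathcal A$, this proves (i) in any flat frame. The parameters of the family are the linear map $\rho$ and the flag $FH_b$.

*Step 4: the splitting.* Let $\beta(s)\in A_{\mathbf R}$ be the image of the class of $1$ under the canonical splitting of $\mathcal A_s$. It is bounded on $\Sigma$ by 1.3. Using the canonical splitting of $\mathcal A_b$, decompose it into bounded components $\beta_m(s)\in\operatorname{gr}_{-m}A_{\mathbf R}$. Functoriality gives
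$$\operatorname{spl}_s=\rho(\beta(s))\circ\operatorname{spl}_b
=\operatorname{spl}_b\circ\sum_m(\operatorname{gr}\rho)(\beta_m(s)).$$

For $a\in W_{-m}A$, the matrix of $(\operatorname{gr}\rho)(a)$ is the depth $m$ part of $\rho(a)$ in any lift of the graded basis. A fixed $a$ is a fixed linear combination of words in the generators. By Step 2 and the definition of height, this matrix is $O(h(H)^{m/2})$.

Finally, $G_{\mathbf Z,u}$ is cocompact in the corresponding real unipotent group. We can therefore choose the integral lift of the graded basis so that $\operatorname{spl}_b$ is bounded. This proves (iii). ∎

**4.2.** *Proof of Theorem 3.2.*

(i) Take for $T'$ a general $e$-dimensional linear section of $T$ through $x$. On $T'$, (1) is a system of $e$ holomorphic equations in $e$ unknowns, with an isolated solution when $v'=v$. An isolated solution $x'$ persists for $v'$ near $v$.

By 3.1, $e(T,x',v')$ is the codimension of $O_{\mathbf C}\cap F^0_x$ at $g(x')^{-1}v'$, which is $e$. The codimension of $Z(v')\cap T$ at $x'$ is at most $e$ by (1). It is at least $e$ because $x'$ is isolated in the section.

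(ii) By definable choice, we can take $x'$ to be a smooth function of $v'$ on some non-empty open subset of $O$. Differentiate the relation $v'\in F^0_{x'}$. Griffiths transversality gives
$$\mathfrak m_{\mathbf R}v'=T_{v'}O\subset F^{-1}_{x'}.$$
A real mixed Hodge structure of negative weights contained in $F^{-1}$ has only the three stated types. The $E_m$ are variations on $T$, so their types at $x$ are the same. Hence $e=\frac12\dim E_1+\dim E_2$, and $E_m=0$ for $m\ge3$.

(iii) Let $v',v''\in O$ satisfy $v''-v'\in W_{-m}$. We claim that the class of $v''-v'$ in $\operatorname{gr}_{-m}$ lies in $E_m$. Note that $X\mapsto Xv'$ is strict for $W$, being conjugate under $U$ to $X\mapsto Xv$.

Write $v''=\exp(X)v'$ with $X\in W_{-i}\mathfrak m$ and $i\ge1$. If $i<m$, then $Xv'\in W_{-i-1}$, so $Xv'=X'v'$ for some $X'\in W_{-i-1}\mathfrak m$. The element $\exp(X)\exp(X'-X)$ lies in $\exp(W_{-i-1}\mathfrak m)$ and still sends $v'$ to $v''$. We may thus assume $i\ge m$, and the claim follows.

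So, once the parts of depth less than $m$ are fixed, the depth $m$ part lies in a translate of $E_m$. It has $O(t^{m\dim E_m})$ integral values of size at most $t^m$. Multiply these bounds and use (ii). ∎

**4.3.** *Proof of Theorem 3.3.* By definable choice, there are a connected open set $B'\subset B$ and a real analytic map $\sigma:B'\to\Sigma$ with $v\in F^0_{\sigma(v)}$. We shrink $B'$ freely, and identify a small open set of $\Sigma$ with its image in $S^*$.

The Zariski closure of $\sigma(B')$ in $S^*$ is irreducible, lies in $Z_0^*$, and is unchanged by shrinking. Let $T$ be its non-singular locus. We may assume $\sigma(B')\subset T$. Each $(T,\sigma(v),v)$ is then a triple.

*The block lies in an orbit.* Fix $v\in B'$ and $x=\sigma(v)$. Differentiating $g(\sigma(v'))^{-1}v'\in F^0_x$ at $v'=v$ gives
$$T_vB\subset\mathfrak m_{\mathbf C}v+F^0_x.$$
Also $T_vB\subset W_{-1}V_{\mathbf R}$. Its image in $W_{-1}V/\mathfrak mv$ is therefore real and in $F^0$, hence zero. So $T_vB\subset\mathfrak u_{\mathbf R}v$.

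The dimension of $\mathfrak uv$ is constant on $B'$ by 3.1. Every smooth path in $B'$ thus solves an equation $\dot v=X(\tau)v$ with $X(\tau)\in\mathfrak u_{\mathbf R}$, and $B'$ lies in one orbit $O$. Since $O$ is closed and analytic, $B\subset O$.

*The orbit is typical.* Put $k=\dim B$. Let $B_{\mathbf C}$ be the non-singular locus of the Zariski closure of $B$ in $V_{\mathbf C}$. It is irreducible of complex dimension $k$. We may assume that $B'\subset B_{\mathbf C}$, and that $\sigma$ extends holomorphically to a connected neighborhood of $B'$ there. No proper analytic subset of this neighborhood contains $B'$. Hence $v\in F^0_{\sigma(v)}$ throughout it. By semicontinuity, we may also assume that
$$d=\dim_{\sigma(v)}(Z(v)\cap T)$$
is constant there.

Fix $v\in B'$ and $x=\sigma(v)$. Consider the germ at $(x,v)$ of
$$\{(s,v')\in T\times B_{\mathbf C}\mid v'\in F^0_s\}.$$
One of its finitely many components contains the graph of $\sigma$ and has fibres of dimension $d$ over $B_{\mathbf C}$ along that graph. This component has dimension at least $k+d$, and its projection is Zariski dense in $T$. Let $I$ be the graph of the period map over it.

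Apply 1.5 to the pull-back of $V$ to $T\times B_{\mathbf C}$. Its proper weakly special subvarieties have the form $T_1\times B_{\mathbf C}$ with $T_1\subsetneq T$ algebraic. Therefore
$$\dim I^{\rm Zar}\ge k+d+\dim\check D_T.$$
On the other hand, $I^{\rm Zar}$ lies in $\{(s,v',F)\mid v'\in F^0\}$. By the last sentence of 3.1, the fibre of this set over $(x,v)$ has dimension $\dim\check D_T-e$ at $F_x$. Hence
$$\dim I^{\rm Zar}\le\dim T+k+\dim\check D_T-e.$$
Thus $d\le\dim T-e$, and $(T,x,v)$ is typical.

Finally, suppose $B$ contains an integral point $v_1$. Then $U(\mathbf Q)v_1$ is dense in $O$. By 3.2 (i), there is a typical triple with rational $v'$ and the same $e$. So $e\le\kappa(f)$. ∎

## §5. Proofs of Theorems 0.1 and 0.2

Write $h=h(f)$. In 5.1–5.3, the constants are independent of $f$ and $\Gamma$.

**5.1.** *Reduction to counting.* Fix a strip $\Sigma$ and frames of the $H^{(j)}$ as in 2.1. The inverse image of $Z^*(f)$ in $\Sigma$ is the union of the sets $Z(\phi)$, where $\phi\in V_{\mathbf Z}$ runs over the flat tuples of isomorphisms compatible with the level structures. By 2.1 (i), these sets belong to a fixed definable family.

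A general linear subspace $\Pi$ of codimension $k$ meets each $k$-dimensional component of $Z(f)$ in as many points as its degree. These points are distinct, and are isolated in $Z^*(f)\cap\Pi$. By 1.4 (a), each $Z(\phi)$ accounts for a bounded number of them. It therefore suffices to count, on each strip, the $\phi$ with $Z(\phi)\ne\emptyset$.

The graded part $\bar\phi$ of such a $\phi$ consists of isometries of Hodge metrics. By 2.1 (ii) and 1.2 (a), it belongs to a fixed finite set. Fix $\bar\phi$. We must count the integral points of $X=X(\bar\phi)$, which belongs to a fixed definable family.

If $v\in X$ and $s\in Z(v)$, functoriality shows that the $j$-th component of $v$ is
$$\operatorname{spl}^{(j)}_s\circ\,\bar\phi_j\circ(\operatorname{spl}^{(1)}_s)^{-1}.$$
So 2.1 (iii) gives
$$|v_m|\le C\,h^{m/2}\qquad\text{for all }v\in X\text{ and all }m.\tag{2}$$

**5.2.** *The bound $h^{\kappa+\varepsilon}$.* By (2) and 1.4 (b), the integral points of $X$ lie in $O(h^\varepsilon)$ blocks. By 3.3, 3.2 (iii) and (2), each block contains $O(h^{\kappa(f)})$ of them.

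**5.3.** *The bound $h^{\dim S}$.* At a point $s$, there is at most one real lift $v(s)\in F^0_s$ of $\bar\phi$. Divide the set where it exists into boundedly many definable manifolds, on each of which all the maps $v(s)\bmod W_{-m}$ have constant rank.

At a point of one of them, let $E\subset W_{-1}V_{\mathbf R}$ be the image of $dv$, and put $a_m=\dim\operatorname{gr}_{-m}E$. Once the lower depths are fixed, $v_m$ ranges over a set of dimension at most $a_m$. By (2) and 1.4 (a), this manifold contributes $O(h^{\sum ma_m/2})$ integral points.

Modulo $F^0$, the map $dv$ is the restriction of the complex linear map $T_s\Sigma\to F^{-1}/F^0$ obtained by applying the derivative of the period map to $v$. In particular $E\subset F^{-1}\cap\overline{F^{-1}}$. Thus $a_m=0$ for $m\ge3$, and $\operatorname{gr}_{-2}E$ has type $(-1,-1)$.

Now $\operatorname{gr}_{-1}E$ injects into $\operatorname{gr}_{-1}V_{\mathbf C}/F^0$, and $\mathbf C\otimes\operatorname{gr}_{-2}E$ injects into $\operatorname{gr}_{-2}V_{\mathbf C}/F^0$. The complex span of $E$ modulo $F^0$ therefore has dimension at least $a_1/2+a_2$. It lies in the image of $T_s\Sigma$, so $a_1/2+a_2\le\dim S$. This completes the proof of 0.1 (i).

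**5.4.** *Proof of Theorem 0.1* (ii). The map $\delta_N$ identifies the rational variations underlying $f$ and $[N]f$, and it preserves $\bar\phi$. So it preserves admissibility and $\kappa$.

An adapted basis is obtained from a split one by some $u\in G_{\mathbf Z,u}$. For $[N]f$, use $\delta_Nu\delta_N^{-1}$ in place of $u$. This multiplies the depth $m$ parts of the monodromy by $N^m$, so $h([N]f)\le N^2h(f)$.

For the lower bound we may assume $\kappa=\kappa(f)>0$. Take a typical triple with $v$ rational and $e=\kappa$. Near $x$, identify each $H^{(j)}_{\mathbf Z}$ with $H_0$ through the level structure, so that $\bar\phi$ is the identity. Choose $N_0$ with $N_0v$ integral.

Choose $X_i\in W_{-m_i}\mathfrak m_{\mathbf Q}$ such that the classes of the $X_iv$ form a basis of $\bigoplus E_m$. Scale them so that their entries are integers divisible by $(\operatorname{rank}V)!$. By 3.2 (ii), $\sum m_i=2\kappa$. For a small fixed $\eta>0$, the vectors
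$$v_a=\exp\Big(\sum_i a_iN^{-m_i}X_i\Big)v,\qquad a_i\in\mathbf Z,\quad|a_i|\le\eta N^{m_i},$$
are distinct and close to $v$. There are at least $cN^{2\kappa}$ of them.

Suppose $N_0\mid N$, and let $\delta_N$ act on $V$ by conjugation. Then $\delta_Nv$ and the endomorphisms $N^{-m_i}\delta_NX_i\delta_N^{-1}$ are integral, and the latter retain their divisibility. So the components of $\delta_Nv_a$ belong to $G_{\mathbf Z,u}\subset\Gamma$. Hence the points $x_a\in T'$ given by 3.2 (i) lie in $Z^*([N]f)$.

These points are distinct, by the uniqueness of the real lift. They are isolated in $Z^*([N]f)\cap T'$, since $\Gamma$ acts freely and properly on $D$. Bézout's inequality gives
$$cN^{2\kappa}\le\deg Z([N]f)\cdot\deg\overline{T'}.\qquad∎$$

**5.5.** *Proof of Theorem 0.2.* Pass to a finite étale cover which trivializes $H_{\mathbf Z}/3$. This changes degrees by bounded factors. Let $f_1$ and $f_2$ be the period maps of the split extension and of the extension defined by $\nu$. Let $\Gamma$ consist of the elements acting trivially on $\operatorname{gr}H_0/3$. Then $Z^*([N]f)=Z(N\nu)$. Choosing a small integral cocycle for the class of $\nu$ gives $h(f)\le C(1+\|[\nu]\|)^2$.

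It remains to show that $\kappa(f)=\kappa(\nu)$. Given a typical triple with $v$ rational, put $H'=E_1$. Since $g(s)v\in F_s^0\cap(v+H'_{\mathbf C})$, a multiple of $\nu|_T$ lies in $J(H')$. By 3.2 (ii), $H'$ has the required type and rank. By 3.2 (i), the flat real coordinates of $\nu|_{T'}$ cover an open subset of $v+H'_{\mathbf R}$. So they have rank $2e$ somewhere.

Conversely, let $T$ and $H'$ be as in 0.2. The flat real coordinates of $\nu|_T$ cover an open subset of a rational translate of $H'_{\mathbf R}$. Choose a point at which they are rational and of rank $2e$, and at which $T$ is étale over the non-singular locus of its image. There $Z(v)\cap T$ has codimension $e$, while $\mathfrak mv\subset H'$. By 3.1, we obtain a typical triple with invariant $e$. ∎

## §6. Proof of Theorem 0.3

All constants in this section depend only on $r$, and $|\cdot|$ denotes the Hodge norm. Write $\nabla=\mathcal D+\theta+\theta^*$, where $\mathcal D=\mathcal D'+\mathcal D''$ is the metric connection preserving the Hodge decomposition and $\theta$ is the Higgs field.

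Let $X\to S$ be the normalization of a curve which meets $S^*$ and is not contained in $\overline{Z(\nu)}$. Let $X^*$ be the inverse image of $S^*$. The main point is the inequality
$$\sum_{p\in X^*}\operatorname{ord}_p\nu\le c_r\,(L+R)\cdot X.\tag{3}$$
The sum is finite by [KNU11]. By Griffiths' curvature formula and the estimates of [Scm73], $\int_{X^*}|\theta|^2\le C\,L\cdot X$.

**6.1.** We have $H_{\mathbf C}/F^0=H_{\mathbf R}\oplus iH^{-1,-1}_{\mathbf R}$. Accordingly, write $\nu=\xi+i\eta$, with $\xi$ defined modulo $H_{\mathbf Z}$. Holomorphy and transversality say that $\nabla''(\xi+i\eta)\in F^0$ and $\nabla'(\xi+i\eta)\in F^{-1}$. Conjugating the first relation and comparing types gives
$$\nabla\xi=i(\mathcal D'-\mathcal D'')\eta-i(\theta-\theta^*)\eta.\tag{4}$$
In a local coordinate $w$ on any curve, the $(-1,-1)$ part of $\nabla^2\xi=0$ reads
$$(\mathcal D_w\mathcal D_{\bar w}+\mathcal D_{\bar w}\mathcal D_w)\eta=(\theta_w^*\theta_w+\theta_w\theta_w^*)\eta.$$
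Hence $\psi=(1+|\eta|^2)^{1/2}$ satisfies $\Delta\psi\ge\psi^{-3}|\mathcal D\eta|^2$.

Consider a disc transverse to $Y_i$ and missing the other components, with coordinate $q=e^{2\pi iz}$. Lift $e_i$ to $\tilde e\in I^{0,0}$ in the limit mixed Hodge structure. Then $N_i^2\tilde e=0$. Modulo real vectors and exponentially small terms, $\nu$ is represented by $i\operatorname{Im}\tilde e+zN_i\tilde e$.

Both $\operatorname{Im}\tilde e$ and $N_i\tilde e$ have monodromy weight at most $-2$. By the $\mathrm{SL}(2)$-orbit theorem [Scm73], on a strip the first has bounded norm, and the norm of the second tends to $R_i$. So $\psi\le(R_i+o(1))\operatorname{Im}z$.

Applying the maximum principle in one variable at a time, we see that $\psi+\frac1{2\pi}\sum R_i\log|q_i|$ is bounded above in each boundary chart. Therefore $\int_{X^*}\Delta\psi\le R\cdot X$, and
$$\int_{\{|\eta|\le1\}}|\mathcal D\eta|^2\le C\,R\cdot X.\tag{5}$$

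**6.2.** The lattice $H_{\mathbf Z}$ may contain very short vectors. We construct a projection which kills them.

For $\tau\le1$, let $K_\tau$ be the real span of the integral vectors of length less than $\tau$. It is isotropic, because the polarization is integral. So every $v\in K_\tau$ satisfies $|v^{-1,-1}|\le|v-v^{-1,-1}|$. That is, $K_\tau$ makes an angle of at least $\pi/4$ with $H^{-1,-1}_{\mathbf R}$.

Let $P_\tau$ be the projection onto $H^{-1,-1}_{\mathbf R}$ along $K_\tau\oplus(K_\tau+H^{-1,-1}_{\mathbf R})^\perp$, and put
$$P=2\int_{1/2}^1P_\tau\,d\tau.$$
This is a projection onto $H^{-1,-1}_{\mathbf R}$ which kills all integral vectors of length less than $1/2$. We claim that it is locally Lipschitz, with
$$|P|\le C,\qquad|\mathcal DP|\le C|\theta|.\tag{6}$$

Indeed, the successive minima $\lambda_i$ satisfy $|d\log\lambda_i|\le C|\theta|$. For $\lambda_i<\tau\le\lambda_{i+1}$, the space $K_\tau$ is a fixed flat subspace. Thus $P$ is a combination of at most $r+1$ projections, whose coefficients have derivative $O(|\theta|)$. With respect to $\mathcal D$, the space $H^{-1,-1}$ is parallel, and a flat subspace moves with speed $O(|\theta|)$. The bound on the angle now gives (6).

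**6.3.** Let $\delta$ be the distance from $\xi+i\eta$ to $H_{\mathbf Z}$. Where $\delta<1/4$, choose $\xi$ with $|\xi|<1/4$, and put
$$\zeta=P\xi+i\eta\in H^{-1,-1},\qquad a=\operatorname{dist}(\xi-P\xi,H_{\mathbf Z}).$$
By 6.2, these do not depend on the choice of $\xi$, and $\delta\le|\zeta|+a\le C\delta$.

To estimate derivatives at a given point, use the shortest choice of $\xi$ there. By (4) and (6),
$$\mathcal D(P\xi)=i(\mathcal D'-\mathcal D'')\eta+O(|\theta|\delta).$$
It follows that, almost everywhere,
$$|\mathcal D''\zeta|+|da|\le C|\theta|\delta,\qquad|d\delta|\le C(|\mathcal D\eta|+|\theta|).$$

Take a smooth cut-off function $\chi=\chi(\delta)$, equal to $1$ for $\delta\le1/10$ and to $0$ for $\delta\ge1/5$. Then
$$\sigma=(\chi\zeta,\ \chi a,\ 1-\chi)$$
is a locally Lipschitz section of $H^{-1,-1}\oplus\mathbf C^2$ on $X^*$, and $|\sigma|$ is comparable to $\min(\delta,1)$.

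Put $g=C(|\theta|+|\mathcal D\eta|\,1_{\{|\eta|\le1\}})$, with $C$ large. Then $|\mathcal D''\sigma|\le g|\sigma|$, and the curvature of this bundle is bounded by $g^2$. By (5), $\int g^2\le C(L+R)\cdot X$.

**6.4.** We now apply the argument principle, as for pseudo-holomorphic sections. Away from the zeros, put
$$u=\log|\sigma|,\qquad\epsilon=\sigma/|\sigma|,\qquad\alpha=\operatorname{Im}\langle\mathcal D\epsilon,\epsilon\rangle.$$
The component of $\mathcal D''\sigma$ along $\sigma$ gives $\alpha=*du+O(g)$.

As a distribution, $d\alpha$ is a curvature term plus $2(|\mathcal D_w\epsilon|^2-|\mathcal D_{\bar w}\epsilon|^2)$ times the area form. The components along $\epsilon$ cancel in this difference. The remaining component of $\mathcal D_{\bar w}\epsilon$ is $O(g)$. Hence $d\alpha\ge-Cg^2$.

Around each zero and each puncture $p$, put $\tau=-\log|w|$, and let $\bar u_p(\tau)$ be the mean of $u$ on the corresponding circle. Test the last inequality against the function which is $1$ outside these discs and decreases linearly to $0$ on each interval $\tau_0\le\tau\le\tau_1$. Since $g\in L^2$, we obtain
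$$2\pi\sum_p\frac{\bar u_p(\tau_0)-\bar u_p(\tau_1)}{\tau_1-\tau_0}\le C\int g^2+o(1)\qquad(\tau_1\to\infty).$$
At a zero, the quotient tends to $\operatorname{ord}_p\nu$. At a puncture, its lower limit is non-negative, because $u$ is bounded above. This proves (3).

**6.5.** Let $S_k$ be a general $k$-dimensional linear section of $S$. Blow up the ideal of $\nu|_{S_k}$ at its isolated zeros in $S^*$, and let $\mathcal E$ be the exceptional divisor.

We claim that $c_r\mu\,\mathcal O(1)-\mathcal E$ is nef. Its degree is clearly non-negative on contracted curves and on curves missing $\mathcal E$. Any other curve passes through an isolated zero, so (3) applies to it and proves the claim.

By Kleiman's theorem, the top self-intersection is non-negative. It equals $(c_r\mu)^k\deg S$ minus the sum of the multiplicities of the isolated zeros. Each component of $\overline{Z(\nu)}$ of codimension $k$ contributes as many of these zeros as its degree. ∎
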